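\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\begin{document}

\begin{center}
\textbf{\LARGE Galois groups of linear $q$-difference equations\\[2mm] obtained by $q$-middle convolution}
\end{center}
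\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Sakai and Yamaguchi proved that $q$-middle convolution preserves irreducibility of the tuple of coefficient matrices. We strengthen this to maximality of the difference Galois group. Let $E$ be any equation to which $mc_\lambda$ applies, Fuchsian or not, and let $q^\lambda$ avoid an explicit finite union of $q$-spirals. Then every nonconstant composition factor of $mc_\lambda(E)$ has the full general linear group as Galois group. Under a nonresonance condition, $mc_\lambda(E)$ itself has Galois group $\GL_n(\C)$ if and only if $E$ is irreducible. The excluded spirals form three families, and none of the families can be omitted.
\end{abstract}

\section{Introduction}

In this paper, we compute the Galois groups of the equations produced by $q$-middle convolution. We begin by recalling this operation and what is known about it.

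Middle convolution was introduced by Katz \cite{K2} for local systems, and Dettweiler and Reiter \cite{DR} described it by matrices. Its $q$-analog is due to Sakai and Yamaguchi \cite{SY}. Fix $q$ with $0<|q|<1$, and put $K=\C(x)$, $\sigma f(x)=f(qx)$. For distinct $b_1,\dots,b_N\in\C^*$ and endomorphisms $B_1,\dots,B_N,B_\infty$ of $\V=\C^m$, consider
\begin{equation}
E:\quad \sigma Y=B(x)Y,\qquad B(x)=B_\infty+\sum_{i=1}^N\frac{B_i}{1-x/b_i},\qquad B_0:=1-B(0).
\end{equation}
We always suppose that $N\ge1$, that $B_1,\dots,B_N$ are nonzero, and that $\det B(x)\not\equiv0$. The equation is of Fuchsian type if $B(0)$ and $B_\infty$ are invertible.

\begin{defi}[$q$-middle convolution \cite{SY}]
Let $\pi_0,\dots,\pi_N$ be the coordinate projectors of $\V^{N+1}$, and let $\widehat F$ send $(v_0,\dots,v_N)$ to $(s,\dots,s)$, where $s=\sum_jB_jv_j$. For $\lambda\in\C$, put
\[
F_i=\pi_i(\widehat F-1+q^\lambda)\ \ (1\le i\le N),\quad F_\infty=1-\widehat F,\quad
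\mathcal K=\bigoplus_{i=0}^N\ker B_i,\quad \mathcal L=\ker(\widehat F-1+q^\lambda).
\]
Then $mc_\lambda(E)$ is the equation with coefficient $F_\infty+\sum_{i=1}^NF_i/(1-x/b_i)$ acting on $\V^{N+1}/(\mathcal K+\mathcal L)$.
\end{defi}

Following \cite{DR}, Sakai and Yamaguchi impose, for all $0\le i\le N$ and $\tau\in\C$,
\[
(*)\ \ \bigcap_{j\ne i}\ker B_j\cap\ker(B_i+\tau)=0,\qquad
(**)\ \ \sum_{j\ne i}\im B_j+\im(B_i+\tau)=\V .
\]
They prove that $mc_\lambda$ preserves Fuchsian type and, under $(*),(**)$, irreducibility and the rigidity index. Here irreducibility is that of $\V$: the coefficient matrices have no common invariant subspace other than $0$ and $\V$. The same notion is used in the reformulation of Arai and Takemura \cite{AT} and in the work of Adachi and Nobukawa \cite{AN}.

This notion does not exclude subsystems defined over $K$, and it says nothing about nonlinear relations among solutions. Both are governed by the difference Galois group \cite{PS}. Roques \cite{R1,R2} computed this group for Heine's equation and for large classes of generalized $q$-hypergeometric equations, whose singularities in $\C^*$ have rank one. We know of no computation for the $q$-middle convolution of a general equation, where the $B_i$ may have any rank.

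\begin{defi}[exceptional set]\label{Sigma}
Let $\kappa_l$ be the nonzero eigenvalues of $B_\infty$. Let $\theta_k$ be the nonzero eigenvalues of the map induced by $B(0)$ on $\V/\ker B_0$. Let $a_j$ be the nonzero roots of the polynomial $\det B(x)\prod_{i=1}^N(x-b_i)^{\rk B_i}$. We set $\Sigma=\Sigma_1\cup\Sigma_2\cup\Sigma_3$, where
\[
\Sigma_1=q^\Z\cup\bigcup_l\kappa_lq^\Z,\qquad
\Sigma_2=\bigcup_{i,j}\frac{b_i}{a_j}\,q^\Z,\qquad
\Sigma_3=\bigcup_{k,l}\{t\,;\ t^2\in\theta_k\theta_lq^\Z\}.
\]
This set is finite modulo $q^\Z$.
\end{defi}

The paper is arranged as follows. In Section 2 we put $mc_\lambda(E)$ in $q$-Okubo form. In Section 3 we define weights and degree of a $q$-difference equation, and bound the number of formal solutions by the degree. In Section 4 we prove the three theorems below. Composition factors and Galois groups are taken over $K$. A factor is called \emph{constant} if it is equivalent to $\sigma u=cu$ with $c\in\C^*$.

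\begin{theo}[Galois group]\label{galois}
Let $E$ be arbitrary and $q^\lambda\notin\Sigma$. Let $M^{(1)},\dots,M^{(s)}$ be the pairwise nonisomorphic nonconstant composition factors of $mc_\lambda(E)$, and let $n_i$ be the rank of $M^{(i)}$. Then the Galois group of $M^{(i)}$ is $\GL_{n_i}(\C)$, and that of $\bigoplus_iM^{(i)}$ contains $\prod_i\SL_{n_i}(\C)$.
\end{theo}

For the second theorem we use the nonresonance condition

\smallskip
\noindent(N)\quad no eigenvalue of $B(0)$ or $B_\infty$, and no ratio $b_i/a_j$, lies in $q^\Z\setminus\{1\}$.

\begin{theo}[irreducibility]\label{irre}
Suppose $(*)$, $(**)$, {\rm(N)} and $q^\lambda\notin\Sigma$. Put $n=\sum_{i=0}^N\rk B_i$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $E$ is irreducible over $K$.
\item[\rm(ii)] $mc_\lambda(E)$ is irreducible over $K$.
\item[\rm(iii)] The Galois group of $mc_\lambda(E)$ is $\GL_n(\C)$.
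\end{enumerate}
Suppose that $E$ is of Fuchsian type, and that the group $\Gamma$ generated by the $a_j$, the $b_i$ and the eigenvalues of $B(0)$ and $B_\infty$ meets $q^\Z$ only in $1$. Then {\rm(N)} holds, and {\rm(i)} is equivalent to irreducibility of $\V$.
\end{theo}

For given $B(x)$, the condition on $\Gamma$ excludes only countably many $q$. For all other $q$ and for $q^\lambda\notin\Sigma$, the irreducibility theorem of \cite{SY} for Fuchsian equations therefore holds with ``$mc_\lambda(\V)$ is irreducible'' replaced by (iii).

\begin{theo}[exceptional values]\label{sharp}
Let $i\in\{1,2,3\}$. In every even rank $n\ge4$ there exist an equation $E$ of Fuchsian type, irreducible over $K$ and satisfying $(*)$, $(**)$, {\rm(N)}, and a number $\lambda$, with the following properties. The number $q^\lambda$ lies in $\Sigma_i$ and in neither of the other two sets, and $mc_\lambda(E)$ is irreducible over $K$ of rank $n$, but its Galois group does not contain $\SL_n(\C)$.
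\end{theo}

\begin{rem}
Dreyfus, Hardouin and Roques \cite{DHR} proved the following. If a scalar equation of order $n\ge2$ has Galois group $G$ with $[G^0,G^0]=\SL_n(\C)$, and $u\ne0$ is a Laurent series solution, then $u,\sigma u,\dots,\sigma^{n-1}u$ are differentially algebraically independent over $K$. Suppose that (iii) holds with $n\ge2$. Every nonzero vector of an irreducible module is cyclic. Hence, for any nonzero solution $x^\gamma Y$ of $mc_\lambda(E)$ with $Y\in\C((x))^n$, the components of $Y$ and all their derivatives are algebraically independent over $K$. Such solutions exist for $\gamma=\lambda$, by Proposition \ref{local}.
\end{rem}

We do not classify the groups that occur for $q^\lambda\in\Sigma$. When $mc_\lambda(E)$ is reducible, we do not determine the unipotent radical of its Galois group.

\section{$q$-Okubo form of $q$-middle convolution}

In this section, we rewrite $mc_\lambda(E)$ so that its dependence on $t=q^\lambda$ becomes visible. The link between $q$-middle convolution and equations of $q$-Okubo type is due to Nobukawa \cite{N}.

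Put
\[
\U_i=\V/\ker B_i,\qquad \U=\bigoplus_{i=0}^N\U_i,\qquad d=\sum_{i=1}^N\rk B_i\ge1 .
\]
We keep the notation $\pi_i$ for the projectors of $\U$. Let $Q:\V\to\U$ be the diagonal map, and let $P:\U\to\V$ send $(v_i)$ to $\sum_iB_iv_i$. Put $S=\sum_{i=1}^Nb_i\pi_i$ and $R=1-QP$. Then
\[
P\pi_iQ=B_i,\qquad PQ=1-B_\infty,\qquad B(x)=1-xP(x-S)^{-1}Q .
\]
In particular, every eigenvalue of $R$ is $1$ or an eigenvalue of $B_\infty$. For $t\in\C^*$ we define
\begin{equation}\label{okubo}
A_t(x)=(x-S)^{-1}(xR-tS)=t-x(x-S)^{-1}(t-R).
\end{equation}

\begin{prop}\label{form}
{\rm(i)} If $t=q^\lambda\notin\Sigma_1$, then $mc_\lambda(E)$ is the equation $\sigma Y=A_t(x)Y$.

{\rm(ii)} $A_t$ is holomorphic outside $\{b_i\}$, and $A_t(\infty)=R$. The poles of $A_t^{-1}$ in $\C^*$ are among the $ta_j$, and those of $B^{-1}$ are among the $a_j$.

{\rm(iii)} $A_t(0)$ is block triangular. Its diagonal blocks are $t1_d$ and the map induced by $B(0)$ on $\U_0$.

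{\rm(iv)} $PA_1=BP$.
\end{prop}

\begin{proof}
(i) The nonzero eigenvalues of $\widehat F$ are those of $1-B_\infty$, so $\mathcal L=0$. On $\U=\V^{N+1}/\mathcal K$ we have $\widehat F=QP$, $F_\infty=R$ and $F_i=\pi_i(t-R)$. Thus the coefficient is $R-S(x-S)^{-1}(t-R)=A_t(x)$.

(ii) From $xR-S=x-S-xQP$ we get
\[
\det(xR-S)=\det(x-S)\det B(x),\qquad B(x)^{-1}=1+xP(xR-S)^{-1}Q .
\]
So the nonzero roots of $\det(xR-tS)$ are the $ta_j$, and the claims follow.

(iii) We have $A_t(0)=t(1-\pi_0)+\pi_0R$, and $\pi_0R$ acts on $\U_0$ as $1-B_0$.

(iv) This follows from $A_1=1-x(x-S)^{-1}QP$.
\end{proof}

\section{Weights and degree of $q$-difference equations}

A \emph{module} is a finite-dimensional $K$-space $M$ with a bijective $\sigma$-semilinear map $\Phi$. The module of $\sigma Y=AY$ is the space of row vectors with $\Phi v=\sigma(v)A$. We write $M_E$, $M_t$ and $L_c$ for the modules of $B$, $A_t$ and $c\in\C^*$. A direct sum of copies of $L_1$ is called trivial. The modules generated by $M$ under tensor operations and subquotients correspond to the representations of the Galois group of $M$ \cite{PS}. Put $\T=\C^*/q^\Z$.

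We recall the formal classification at $p=0,\infty$, with local parameter $z=x^{\pm1}$; see \cite{PR,PS}. The completion of $M$ has a functorial decomposition $\widehat M=\bigoplus_{s\in\mathbb Q}\widehat M^s$ by slopes, compatible with tensor products. The summand $\widehat M^s$ has a lattice $\Lambda$ with $\Phi^k\Lambda=z^{ks}\Lambda$ for some $k\ge1$. The summand $\widehat M^0$ is the module of a constant invertible matrix, whose eigenvalues in $\T$ are the \emph{exponents}. Suppose that $A$ is holomorphic at $p$. Then the slopes are nonnegative, and the exponents are the classes of the nonzero eigenvalues of $A(p)$, with multiplicities. If a class contains only one eigenvalue $c$, and $c$ is a semisimple eigenvalue, then the corresponding summand is a sum of copies of $\widehat L_c$.

From now on, completions are taken at $0$ unless otherwise stated. Let $W(M)$ be the summand of $\widehat M$ with slope $0$ and exponent $1$, and let $h(M)$ be the number of its Jordan blocks. Then $h(M)$ is the dimension of the space of $K$-linear maps $M\to\C((x))$ that carry $\Phi$ to $\sigma$. It is at least the rank of any trivial submodule or quotient of $\widehat M$.

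A \emph{lattice} $\Lambda$ of $M$ is a vector bundle on $\mathbb P^1$ with generic fiber $M$. Its image $\Phi\Lambda$ has stalks $\Phi(\Lambda_{qp})$. For $p\in\C^*$, the stalks $(\Phi^k\Lambda)_p$ are stationary as $k\to\pm\infty$, and their limits $M_p^\pm$ do not depend on $\Lambda$. The functors $M\mapsto M_p^\pm$ are exact and compatible with tensor products.

\begin{defi}
The \emph{weights} of $M$ at $p\in\T$ are the integers $w_{p,i}$ such that $M_p^+$ has basis $(x-p)^{w_{p,i}}e_i$ for some basis $e_i$ of $M_p^-$. The weights at $p=0,\infty$ are the slopes, with multiplicities. The \emph{degree} of $M$ is
\[
\deg M=\frac12\sum_{p\in\T\cup\{0,\infty\}}\sum_i|w_{p,i}| .
\]
\end{defi}

In matrix terms, the weights at $p\in\T$ are the orders at $x=p$ of the elementary divisors of $A(q^kx)\cdots A(x)\cdots A(q^{-k}x)$ for large $k$. They are nonnegative if $A$ is holomorphic on $pq^\Z$, and nonpositive if $A^{-1}$ is. Either sign condition passes to subquotients, since it is an inclusion between $M_p^+$ and $M_p^-$. The sum of the weights at $p$ is the total order of $\det A$ on $pq^\Z$, or its order at $p$ if $p=0,\infty$. Hence all weights add up to $0$, and $\deg M$ is the sum of the positive weights and minus the sum of the negative ones.

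Proposition \ref{form} now gives the local data of $mc_\lambda(E)$.

\begin{prop}\label{local}
Let $t\notin\Sigma$, and let $\PP\subset\T$ be the set of classes of the $b_i$. The weights of $M_t$ are nonpositive on $\PP$ and nonnegative elsewhere, and $\deg M_t=d$. At $0$, the summand with exponent $t$ is $\widehat L_t^{\oplus d}$, and the other exponents are the $\theta_k$. At $\infty$, $t$ is not an exponent. \qed
\end{prop}

Next we give two other descriptions of the degree. For two lattices over a local ring, put $l(\Lambda,\Lambda')=\dim_\C(\Lambda+\Lambda')/\Lambda$. This function satisfies the triangle inequality.

\begin{lem}\label{lattice}
$\deg M$ is the minimum of $l(\Lambda):=\sum_{p\in\mathbb P^1}l(\Lambda_p,(\Phi\Lambda)_p)$ over all lattices $\Lambda$.
\end{lem}

\begin{proof}
By the triangle inequality, the terms on a spiral $pq^\Z$ add up to at least $l(M_p^-,M_p^+)$, which is minus the sum of the negative weights at $p$. Equality holds if we take the stalk $M^+_{q^kp}$ for $k\ge1$ and $M^-_{q^kp}$ for $k\le0$. This choice changes only finitely many stalks of a given lattice.

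At $p=0,\infty$ we have $l(\Lambda_p,\Phi^k\Lambda_p)\le k\,l(\Lambda_p,\Phi\Lambda_p)$. Dividing by $k$ and letting $k\to\infty$ gives the same lower bound. Take a lattice $\Lambda$ in $\widehat M^s$ with $\Phi^k\Lambda=z^{ks}\Lambda$, and put $\Lambda'=\sum_{0\le j<k}\Phi^j\Lambda$. Then one of $\Lambda'$ and $\Phi\Lambda'$ contains the other, with index $|s|\dim\widehat M^s$. The direct sum of these $\Lambda'$ attains the bound.
\end{proof}

Let $\mathcal A=\C\langle x^{\pm1},y^{\pm1}\rangle$ with $yx=qxy$. It acts on a module $M$ by $y=\Phi$; for the general theory of such modules see \cite{Sab}. An $\mathcal A$-module $\mathcal S$ has two exact localizations, $K\otimes\mathcal S$ and $\C(y)\otimes\mathcal S$. We denote the dimension of the second over $\C(y)$ by $\rk_y\mathcal S$.

\begin{lem}\label{rank}
{\rm(i)} Every module $M$ is spanned over $K$ by an $\mathcal A$-submodule $\mathcal S$ with $\rk_y\mathcal S\le\deg M$.

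{\rm(ii)} If $K\otimes\mathcal S$ is finite-dimensional, then $\rk_y\mathcal S$ is at least the sum of the degrees of its composition factors.
\end{lem}

\begin{proof}
(i) Take $\Lambda$ with $l(\Lambda)=\deg M$. Let $H_j$ be the space of its sections with poles of order at most $j$ at $0$ and $\infty$. Then $\dim(H_j+yH_j)/H_j\le\deg M$, so
\[
\dim(H_j+yH_j+\dots+y^kH_j)\le\dim H_j+k\deg M .
\]
Hence $\C[y^{\pm1}]H_j$ has rank at most $\deg M$. Let $\mathcal S$ be the union of these spaces.

(ii) Pull back a composition series to $\mathcal S$. Since $\rk_y$ is additive, we may assume that $\mathcal S$ is a nonzero submodule of an irreducible $M$, with $r=\rk_y\mathcal S<\infty$. For $0\ne v\in\mathcal S$, the vectors $v,xv,\dots,x^rv$ are dependent over $\C[y]$. This gives a relation $\sum_{i=0}^sf_i(x)\Phi^iv=0$, where the $f_i$ are polynomials of degree at most $r$ and $f_s\ne0$. The vectors $v,\dots,\Phi^{s-1}v$ span $M$, so they generate a lattice $\Lambda$. The sheaf $(\Lambda+\Phi\Lambda)/\Lambda$ is generated by $\Phi^sv$. It is killed by $f_s$ at finite points and by $x^{-r}f_s$ at $\infty$. Thus $\deg M\le l(\Lambda)\le r$.
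\end{proof}

The next inequality is our main tool. It is of the same kind as the Euler characteristic formula of Roques and Sauloy \cite{RS}, but we give a direct algebraic proof.

\begin{prop}\label{ineq}
If $M$ has no nonzero $\Phi$-fixed vector, then $h(M)\le\deg M$. An irreducible module has degree $0$ if and only if it is some $L_c$.
\end{prop}

\begin{proof}
Take $\mathcal S$ as in Lemma \ref{rank}(i). Let $f:M\to\C((x))$ be $K$-linear with $f\Phi=\sigma f$. The constant term of $f$ is a linear form on $\mathcal S/(y-1)\mathcal S$. It determines $f$, because $\mathcal S$ is stable under $x^{\pm1}$ and spans $M$. Since $y-1$ is injective on $\mathcal S$, elements that are independent modulo $y-1$ are independent over $\C[y]$. Therefore
\[
h(M)\le\dim\mathcal S/(y-1)\mathcal S\le\rk_y\mathcal S\le\deg M .
\]
If $M$ is irreducible of degree $0$, it has an exponent $c$ at $0$. Then $h(M\otimes L_c^{-1})\ge1$, so $M\otimes L_c^{-1}$ has a fixed vector, and $M\simeq L_c$. The converse is clear.
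\end{proof}

Finally, the weights come from the Galois group.

\begin{lem}\label{cochar}
Let $M$ be semisimple with Galois group $G$. For each $p$ there is a rational cocharacter $\mu_p$ of $G$, integral if $p\in\T$, whose weights on any representation of $G$ are the weights at $p$ of the corresponding module.
\end{lem}

\begin{proof}
Let $p\in\T$ and $z=x-p$. The functors $U\mapsto U_p^\pm\otimes\C[[z]]$ are fiber functors over $\C[[z]]$. They differ from the standard one by $G$-torsors, which are trivial because $G$ is smooth. Their identification over $\C((z))$ is thus an element of $G(\C((z)))$, which we may take in $G^0$. As $G^0$ is reductive, the Cartan decomposition writes it as $g_1\mu_p(z)g_2$ with $g_1,g_2\in G^0(\C[[z]])$.

For $p=0,\infty$, the slopes define a $\mathbb Q$-grading of a fiber functor over the algebraic closure of $\C((z))$. This is a rational cocharacter of $G$, and it is conjugate to one defined over $\C$.
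\end{proof}

\section{Galois groups of $q$-middle convolution}

In this section, we prove Theorems \ref{galois}, \ref{irre} and \ref{sharp}. By Proposition \ref{local}, a twist of $mc_\lambda(E)$ attains equality in Proposition \ref{ineq}. We shall see that, if the Galois group were small, some tensor construction would violate that inequality. Irreducibility is then treated by localizing in $y$.

\subsection{Proof of Theorem \ref{galois}.}

Fix a finite set $\PP\subset\T$.

\begin{defi}
A module $M$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Its weights are nonpositive on $\PP$ and nonnegative elsewhere.
\item[(A2)] $W(M)$ is trivial of rank $\deg M$.
\item[(A3)] If $c,c'$ are exponents at $0$, possibly equal, and $cc'=1$ in $\T$, then $c=c'=1$.
\end{enumerate}
\end{defi}

\begin{lem}\label{adm}
Let $t\notin\Sigma$, and let $\PP$ be as in Proposition \ref{local}. Every direct sum of composition factors of $M_t\otimes L_t^{-1}$ is admissible.
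\end{lem}

\begin{proof}
The module $M_t\otimes L_t^{-1}$ is admissible by Proposition \ref{local} and the definition of $\Sigma_3$. Conditions (A1), (A3) and the triviality of $W$ pass to sums of factors. Under (A1), the degree is minus the sum of all weights on $\PP$, so it is additive in exact sequences. No factor $M$ is $L_1$, because $1$ is not an exponent at $\infty$. Hence $\rk W(M)\le\deg M$ by Proposition \ref{ineq}. Summed over all factors, both sides give $d$, so equality holds for each factor.
\end{proof}

Let $\fsl(M)$ be the module of traceless $K$-linear endomorphisms of $M$. If $M$ is irreducible, it has no fixed vector by Schur's lemma. Its degree is $\sum_p\sum_{i<j}|w_{p,i}-w_{p,j}|$.

\begin{lem}\label{twist}
Let $M,M'$ be irreducible of rank $n\ge2$, and suppose that $M$, $M'$ and $M\oplus M'$ are admissible. Let $L$ have rank one.

{\rm(i)} If $M'\simeq M\otimes L$, then $L\simeq L_1$.

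{\rm(ii)} If $M'\simeq M^*\otimes L$, then $n=2$.
\end{lem}

\begin{proof}
Put $k=\deg M$ and $k'=\deg M'$. Both lie between $1$ and $n$. Let $\ell_p\in\Z$ be the weight of $L$ at $p$.

(i) Put $e_p=\min_i|w_{p,i}|$, where $w_{p,i}$ are the weights of $M$. By (A1),
\[
\deg\fsl(M)\le(n-1)\sum_p\sum_i(|w_{p,i}|-e_p)=(n-1)\Bigl(2k-n\sum_pe_p\Bigr).
\]
If some $e_p\ge1$, then $k=n$ and $\widehat M$ is trivial. Proposition \ref{ineq} then gives $n^2-1\le n(n-1)$, which is false. So $e_p<1$ for all $p$, and the same holds for $M'$. By (A1), all $\ell_p$ vanish, so $L=L_c$. Now $c$ is an exponent of $M'$ and $c^{-1}$ is an exponent of $M$. Hence $c=1$ in $\T$.

(ii) The weights of $M'$ are $\ell_p-w_{p,i}$. By (A1), each $w_{p,i}$ lies between $0$ and $\ell_p$, and $k+k'=n\deg L$. In particular $\deg L$ is $1$ or $2$. Put $U=\bigwedge^2M\otimes L^{-1}$. Since
$|w_{p,i}+w_{p,j}-\ell_p|+|w_{p,i}-w_{p,j}|\le|\ell_p|$, we obtain
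\[
2\deg U+\deg\fsl(M)\le n(n-1)\deg L .
\]
If $\deg L=2$, then $k=k'=n$, and $\widehat M$ and $\widehat L$ are trivial. So $2h(U)+h(\fsl(M))=n(n-1)+n^2-1$.

If $\deg L=1$, then $\widehat L$ is not trivial. Otherwise (A1) and (A3) would force $\widehat M=W(M)$, and so $k'=0$. The summands $W(M)$ and $W(M')^*\otimes\widehat L$ therefore give $\widehat M=\widehat L_1^{\oplus k}\oplus\widehat L^{\oplus k'}$. Hence
\[
2h(U)+h(\fsl(M))\ge2kk'+k^2+k'^2-1=n^2-1 .
\]

The module $U$ is semisimple. Let $\varepsilon$ be the dimension of its space of fixed vectors, so that $h(U)\le\deg U+\varepsilon$. In both cases we conclude that $n-1\le2\varepsilon$. A nonzero fixed vector of $U$ is an alternating isomorphism $M'\to M$. Thus $\varepsilon\le1$, and $\varepsilon=0$ if $n$ is odd. Therefore $n=2$.
\end{proof}

Until the end of the proof of Proposition \ref{big}, $M$ is irreducible and admissible of rank $n\ge2$, and $G\subset\GL(V)$ is its Galois group. Put $W=W(M)$ and
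\[
\delta=\frac{\dim W}{n}=\frac{\deg M}{n}\in(0,1].
\]
We fix an isomorphism of fiber functors over the algebraic closure of $\C((x))$. After this extension of scalars, which we omit from the notation, $W$ is a subspace of $V$.

\begin{lem}\label{lie}
The group $G^0$ acts irreducibly on $V$.
\end{lem}

\begin{proof}
The representation $\End_{G^0}(V)$ of $G$ has finite image, so it has degree $0$ by Lemma \ref{cochar}. Its irreducible summands are therefore of the form $L_c$. Each gives an isomorphism $M\otimes L_c\simeq M$, and so is trivial by Lemma \ref{twist}(i). Hence $\End_{G^0}(V)=\End_G(V)=\C$.
\end{proof}

The use of (A3) in the next lemma is in the spirit of Gabber's torus trick \cite[Theorem 1.0]{K1}.

\begin{lem}\label{para}
Let $\g\subset\fsl(V)$ be a semisimple Lie algebra that is normalized by $G$ and acts irreducibly, with highest weight $\omega$.

{\rm(i)} The stabilizer $\p$ of $W$ in $\g$ is parabolic, and $W=V^{\mathfrak u}$, where $\mathfrak u$ is the nilradical of $\p$.

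{\rm(ii)} Either $\delta=1$, or $\delta=\omega(\xi)$ for a nonzero dominant coweight $\xi$ on which the roots are integral.

{\rm(iii)} There is a dominant rational coweight $\zeta$ with $\omega(\zeta)\le2\delta$ such that, for every $G$-stable ideal $\mathfrak a$ of $\g$,
\[
\dim(\mathfrak a\cap\p)|_W\le2\rho_{\mathfrak a}(\zeta).
\]
Here $2\rho_{\mathfrak a}$ is the sum of the positive roots of $\mathfrak a$, and $|_W$ denotes the image in $\End W$.
\end{lem}

\begin{proof}
(i) Let $X_a,X^a$ be dual bases of $\g$ for the trace form. The operator $\Omega=\sum_aX_a\otimes X^a$ commutes with $G$, so it is an endomorphism of $M\otimes M$. By (A1) and (A3), $W(M\otimes M)=W\otimes W$. Hence $\Omega$ preserves $W\otimes W$.

The space $\p^\perp$ is spanned by the elements $\sum_a\phi(X_aw)X^a$, where $w\in W$ and $\phi\in V^*$ vanishes on $W$. Such an element sends $w'\in W$ to $(\phi\otimes1)\Omega(w\otimes w')=0$. So $\p^\perp$ kills $W$, and in particular $\p^\perp\subset\p$. Thus $\p^\perp$ is the kernel of the trace form on $\p$. As $\p$ is algebraic, this kernel is the Lie algebra $\mathfrak u$ of its unipotent radical.

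Choose a Borel subalgebra whose nilradical $\mathfrak n$ contains $\mathfrak u$. Then $\p=\mathfrak u^\perp$ contains the Borel subalgebra $\mathfrak n^\perp$. Finally $W\subset V^{\mathfrak u}$, and $V^{\mathfrak u}$ is irreducible under $\p$, so $W=V^{\mathfrak u}$.

(ii), (iii) The Lie algebra of $G$ lies in $\C\oplus\g$. Write $\mu_p=\alpha_p+\nu_p$, where $\alpha_p$ is the mean of the weights of $M$ at $p$ and $\nu_p\in\g$. Conjugate $\nu_p$ into the dominant chamber, and let $\nu_p^*$ be the dominant conjugate of $-\nu_p$. The largest weight of $M$ at $p$ is $\alpha_p+\omega(\nu_p)$, and the smallest is $\alpha_p-\omega(\nu_p^*)$. Put
\[
\xi=\sum_{p\in\PP}\nu_p,\qquad \eta=\sum_{p\notin\PP}\nu_p^*,\qquad \zeta=\xi+\eta .
\]
The $\alpha_p$ add up to $-\delta$ on $\PP$ and to $\delta$ elsewhere. By (A1), $\delta-\omega(\xi)$ is a nonnegative integer and $\omega(\eta)\le\delta$. This gives (ii) and $\omega(\zeta)\le2\delta$.

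The ideal $\mathfrak a$ defines a submodule of $\fsl(M)$ of degree $\sum_p2\rho_{\mathfrak a}(\nu_p)=2\rho_{\mathfrak a}(\zeta)$. Projection to the direct summand $\End W$ of $\End\widehat M$ maps its completion onto a trivial module, which contains $(\mathfrak a\cap\p)|_W$. Now apply Proposition \ref{ineq}.
\end{proof}

\begin{prop}\label{big}
$G$ contains $\SL(V)$.
\end{prop}

\begin{proof}
By Lemma \ref{lie}, the derived algebra $\g_0$ of $\mathrm{Lie}\,G$ is semisimple and irreducible. This settles $n=2$, so let $n\ge3$. A $\g_0$-invariant bilinear form is unique up to a scalar, so it would give $M\simeq M^*\otimes L$. By Lemma \ref{twist}(ii), $V$ is therefore not self-dual under $\g_0$.

We use the tables of \cite{B}, and denote fundamental weights and coweights by $\varpi_j$ and $\varpi_l^\vee$. Inequalities between weights are meant on the dominant chamber. For $\fsl_r$,
\[
2\rho(\varpi_l^\vee)=l(r-l),\qquad \varpi_j(\varpi_l^\vee)=\frac{\min(j,l)\,(r-\max(j,l))}{r}.
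\]
Hence, with $j'=\min(j,r-j)$,
\begin{equation}\label{typeA}
2\rho\le\frac{r(r-1)}{j'}\,\varpi_j,\qquad \varpi_j(\varpi_l^\vee)\ge\frac{j'}{r}.
\end{equation}

\emph{Step 1: $\g_0$ is simple.} Otherwise $V=\bigotimes_iV_i$ has at least two factors, and $G$ permutes the algebras $\fsl(V_i)$. If this action is not transitive, we regroup the factors into two $G$-stable ones. Apply Lemma \ref{para} to $\g=\bigoplus_i\fsl(V_i)$, and write $\omega=\sum_i\omega_i$. Then $W=\bigotimes_iW_i$. Put $k_i=\dim W_i$ and $r_i=\dim V_i$.

Suppose there are two stable factors. The dimension of $(\fsl(V_i)\cap\p)|_W$ is $k_i^2$ if $k_i<r_i$, and $k_i^2-1$ if $k_i=r_i$. In both cases it exceeds $k_i^2(1-1/r_i)$. By Lemma \ref{para}(iii) and \eqref{typeA}, $\omega_i(\zeta)>(k_i/r_i)^2$. This gives the contradiction
\[
2\delta\ge\omega(\zeta)>(k_1/r_1)^2+(k_2/r_2)^2\ge2\delta .
\]

Suppose the action is transitive, so that all $r_i$ equal some $r\ge2$. Put $\varepsilon=1$ if $W\ne V$, and $\varepsilon=0$ otherwise. Then
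\[
2\delta r^2-2+\varepsilon\le2k_1k_2-2+\varepsilon\le\sum_i(k_i^2-1)+\varepsilon=\dim\p|_W\le2\delta r(r-1).
\]
So $2\delta r\le2-\varepsilon$. But $\delta r\ge1$ by Lemma \ref{para}(ii). Hence $\varepsilon=0$, $\delta=1$ and $r\le1$, a contradiction.

\smallskip
We now apply Lemma \ref{para} to $\g=\g_0$, and write $\omega=\sum_jm_j\varpi_j$. Since $V$ is not self-dual, $\g$ is of type $E_6$, of type $D_r$ with $r\ge5$ odd, or is $\fsl_r$ with $r\ge3$. Weyl's dimension formula for $V$ and for $W=V^{\mathfrak u}$ gives
\begin{equation}\label{weyl}
\delta=\prod_{\alpha\text{ root of }\mathfrak u}\frac{\mathrm{ht}\,\alpha}{\mathrm{ht}\,\alpha+\omega(\alpha^\vee)} .
\end{equation}
Suppose that $m_j>0$, and that the node $l$ is not in the Levi factor of $\p$. Let $s$ be the number of nodes on the path from $j$ to $l$, and let $\mathsf h$ be the Coxeter number. The sum of the simple roots on this path can be enlarged to the highest root, one simple root at a time. The roots so obtained have heights $s,\dots,\mathsf h-1$, and their factors in \eqref{weyl} give
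\begin{equation}\label{path}
\delta\le s/\mathsf h .
\end{equation}

\emph{Step 2: type $E_6$.} The entries of the inverse Cartan matrix are at least $2/3$, so $\delta\ge2/3$. If $W\ne V$, then \eqref{path} gives $\delta\le5/12$. Hence $W=V$. In the basis of simple roots $2\rho=(16,22,30,42,30,16)$, and $2\rho\le24\varpi_j$ for every $j$. Lemma \ref{para}(iii) gives $78\le48$, which is false.

\emph{Step 3: type $D_r$.} We may assume $m_r>0$. For the half-spin weight $\varpi_r$ we have $\varpi_r(\varpi_l^\vee)\ge1/2$ and $2\rho\le4(r-1)\varpi_r$. Thus $\delta\ge1/2$ and $\dim\p|_W\le8(r-1)\delta$. If $W=V$, we get $r(2r-1)\le8(r-1)$, which is false. If $W\ne V$, then \eqref{path} with $\mathsf h=2r-2$ shows that only the node $l=1$ lies outside the Levi factor, and that $\delta=1/2$. Then $\mathfrak{so}_{2r-2}$ acts faithfully on $W$, so $(r-1)(2r-3)\le4(r-1)$. This is also false.

\emph{Step 4: $\g=\fsl_r$ and $m_j>0$ for some $2\le j\le r-2$.} By \eqref{typeA}, $\delta\ge2/r$ and $\dim\p|_W\le r(r-1)\delta$. By \eqref{weyl}, $\delta$ is at most the corresponding ratio for $\bigwedge^j\C^r$.

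If the node $j$ is not in the Levi factor, this ratio is $1/\binom rj<2/r$, a contradiction. So $j$ lies in a block $\fsl_k$, which acts faithfully on $W$. The ratio is then $\binom ki/\binom rj$, where $1\le i\le j$ and $1\le k-i\le r-j$. For $k=2$ it is again less than $2/r$. For $k\ge3$ we have
\[
\binom ki\Big/\binom k2\le\binom rj\Big/\binom r2 .
\]
Indeed, if $i=1$ or $i=k-1$, the left side is at most $1$ and the right side is at least $1$. Otherwise we use that $\binom{u+v}u/\binom{u+v}2=2(u+v-2)!/(u!\,v!)$ is nondecreasing in each of $u,v\ge2$. It follows that $k^2-1\le r(r-1)\delta\le k(k-1)$, which is false.

\emph{Step 5: $\g=\fsl_r$ and $m_1,m_{r-1}>0$.} Here $\omega(\varpi_l^\vee)\ge1$, so $\delta=1$ and $2\rho\le(r^2/4)\,\omega$. We get $r^2-1\le r^2/2$, which is false.

\emph{Step 6: symmetric powers.} It remains to exclude $V=\Sym^e\C^r$ with $e\ge2$. In this case $G$ lies in $H=\C^*\cdot\Sym^e(\GL_r)$, which is an extension of $\mathrm{PGL}_r$ by $\C^*$. By Hilbert's Theorem 90 and Tsen's theorem, $H$-torsors over $K$ are trivial. So $\Phi$ has a matrix in $H(K)$, that is, $M\simeq L\otimes\Sym^eM'$ with $L$ of rank one and $M'$ irreducible of rank $r$.

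By Lemma \ref{para}(i), $W=\widehat L\otimes\Sym^eW'$ for a subspace $W'$ of some dimension $k$. In particular $\delta\le k/r$. As $W'$ is the smallest subspace with $W\subset\widehat L\otimes\Sym^eW'$, it is a submodule of $\widehat M'$. The module $\End W'$ embeds in $\End W$, so it is trivial, and its fixed vectors form a matrix algebra of size $k$ over $\C$. Thus $W'$ is a sum of $k$ copies of one module of rank one.

We are free to twist $M'$ by a module of rank one, if we change $L$ accordingly. A twist by some $cx^s$ makes $W'$ trivial, and then $L$ has slope $0$ at $0$. A further twist by a product of powers of factors $1-x/p$ keeps $W'$ trivial. We choose it so that the largest weight of $M'$ is $0$ on $\PP$ and the smallest is $0$ on $\T\setminus\PP$. The smallest slope of $M'$ at $0$ is $0$, because this holds for $M$.

Let $w'_{p,i}$ be the weights of $M'$. Comparing extreme and mean weights of $M$ and $M'$, and using (A1), we find
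\[
\sum_{p\in\PP}\sum_i|w'_{p,i}|\le\frac{r\delta}{e},\qquad
\sum_{p\notin\PP}\sum_i\bigl(w'_{p,i}-\min_jw'_{p,j}\bigr)\le\frac{r\delta}{e}.
\]
If the smallest slope of $M'$ at $\infty$ is nonnegative, the first sum equals $\deg M'$. Otherwise the second sum is at least $\deg M'$. Hence
\[
k\le h(M')\le\deg M'\le r\delta/e\le k/e ,
\]
a contradiction. Therefore $V$ is the standard representation of $\fsl_r$ or its dual, and $\g_0=\fsl(V)$.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem \ref{galois}]
By Lemma \ref{adm} and Proposition \ref{big}, the Galois group of $M^{(i)}\otimes L_t^{-1}$ contains $\SL_{n_i}(\C)$. So does that of $M^{(i)}$. Since $M^{(i)}$ is not constant, it has positive degree. By (A1), its determinant has a nonzero weight, and so has infinite Galois group by Lemma \ref{cochar}. Hence the group of $M^{(i)}$ is $\GL_{n_i}(\C)$.

For the direct sum we use the Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{K1}, in the following form. Let an algebraic group act on spaces $V_i$ of dimension at least $2$, with images containing $\SL(V_i)$. Suppose that, for $i\ne j$, $V_j$ is not a twist of $V_i$ or of $V_i^*$ by a character. Then the image in $\prod_i\GL(V_i)$ contains $\prod_i\SL(V_i)$. The hypothesis holds by Lemma \ref{twist}, since in rank two $M^*$ is a twist of $M$. Factors of rank one do not affect the derived group.
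\end{proof}

\subsection{Proof of Theorem \ref{irre}.}

First we show that a change of $t$ is a twist of rank one in the variable $y$. This parallels the factorization of $q$-middle convolution through the $q$-Laplace transform in \cite{AN}.

\begin{lem}\label{mellin}
Suppose that, for one $t\in\C^*$, the module $M_t$ has a composition factor of degree $d$. Then, for every $t'\in\C^*$, the module $M_{t'}$ has at most one nonconstant composition factor, counted with multiplicity.
\end{lem}

\begin{proof}
Let $\mathcal S_t$ be the $\mathcal A$-module generated by the entries of a column $Y$ with the relations
\[
x(y-R)Y=(y-t)SY .
\]
By \eqref{okubo}, $K\otimes\mathcal S_t=M_t$. Over $\C(y)$ we use the generators $Z=(y-R)Y$, and the relations become $xZ=(y-t)S(y-R)^{-1}Z$. They give $\pi_0Z=0$. The other $d$ components satisfy $xZ'=(y-t)D(y)Z'$, where $D(y)$ does not depend on $t$. The matrix $D(y)$ is invertible, because $yD(y)$ tends to $S$ restricted to $\bigoplus_{i\ge1}\U_i$ as $y\to\infty$. Hence $\rk_y\mathcal S_t=d$, and irreducibility of the difference module $\C(y)\otimes\mathcal S_t$ does not depend on $t$.

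If this module were reducible, $\mathcal S_t$ would be an extension of two modules with $\rk_y<d$. By Lemma \ref{rank}(ii), no factor of $M_t$ could then have degree $d$. So it is irreducible for all $t'$.

If $M_{t'}$ had two nonconstant factors, we could pull back a submodule separating them. Then $\mathcal S_{t'}$ would be an extension of two modules with $\rk_y\ge1$, again by Lemma \ref{rank}(ii). This contradicts irreducibility.
\end{proof}

From now on we assume $(*)$, $(**)$, (N) and $t\notin\Sigma$. The first two conditions imply that $Q$ is injective and $P$ is surjective. By Proposition \ref{form}(iv), the map $v\mapsto vP$ embeds $M_E$ in $M_1$. The quotient is trivial, since $A_1=1-x(x-S)^{-1}QP$.

\begin{lem}\label{const}
$L_c$ is a quotient (resp.\ a submodule) of $M_t$ if and only if it is a quotient (resp.\ a submodule) of $M_E$.
\end{lem}

\begin{proof}
Let $A$ be $B$ or $A_t$. A quotient $L_c$ corresponds to a nonzero rational column $Y$ with $AY=c\,\sigma Y$. A submodule $L_c$ corresponds to a nonzero rational row $Z$ with $\sigma(Z)A=cZ$. In either case $c$ is an exponent at $\infty$, so we may assume $c\notin tq^\Z$.

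Such solutions are Laurent polynomials. Indeed, suppose that $q^{k_0}p$ and $q^{k_1}p$, with $k_0\le k_1$, are the extreme poles of $Y$ on a spiral. Then $A$ has a pole at $q^{k_0-1}p$ and $A^{-1}$ has a pole at $q^{k_1}p$. This contradicts (N) if $A=B$, and $t\notin\Sigma_2$ if $A=A_t$. Rows are treated by transposing and inverting. For $A=A_t$, the row
\[
T=\sigma(Z)(x-S)^{-1}=cZ(xR-tS)^{-1}
\]
is also a Laurent polynomial, because the two expressions have no common pole in $\C^*$.

\emph{The case $c=1$.} We show that there are no solutions. Comparing the lowest and the highest terms and using (N), we see that $Y$ and $Z$ are constant. For $A=B$, this means $B_iY=0$ or $ZB_i=0$ for all $0\le i\le N$, so they vanish by $(*)$ and $(**)$.

For $A=A_t$, the column satisfies $SY=0$ and $QPY=0$. So $Y\in\U_0\cap\ker P=0$. The row satisfies $Z\pi_i=0$ for $i\ge1$, because $T$ has no pole at $b_i$. It also satisfies $ZQP=0$, by evaluation at $\infty$. Hence $Z\pi_0Q=0$, and $Z=0$.

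\emph{The case $c\notin q^\Z$.} For $A_t$, the equations for $Y=\sum Y_kx^k$ and $T=\sum T_kx^k$ are
\begin{equation}\label{rec}
(cq^{k-1}-R)Y_{k-1}=(cq^k-t)SY_k,\qquad T_{k-1}(cq^{-k}-R)=(cq^{-k}-t)T_kS .
\end{equation}
The scalars $cq^k-t$ and $cq^k-1$ never vanish. Multiplying the $Y_k$, or the $T_k$, by suitable nonzero scalars therefore identifies the finitely supported solutions for $t$ with those for $1$. If $L_c$ is a quotient or a submodule of $M_t$, the same thus holds for $M_1$. It then holds for $M_E$, as $M_1/M_E$ is trivial.

Conversely, let $BY=c\,\sigma Y$. The residues give $B_iY(b_i)=0$, so $x(x-S)^{-1}QY$ is a Laurent polynomial. The operator $c\sigma-1$ is bijective on Laurent polynomials, so we can solve
\[
(c\sigma-1)\widetilde Y=-x(x-S)^{-1}QY .
\]
Applying $P$ gives $(c\sigma-1)(P\widetilde Y-Y)=0$. Hence $P\widetilde Y=Y$ and $A_1\widetilde Y=c\,\sigma\widetilde Y$. Similarly, let $\sigma(Z)B=cZ$. Then $Z(qb_i)B_i=0$, so $T=\sigma(Z)P(x-S)^{-1}$ is a nonzero Laurent polynomial, and it belongs to the solution $ZP$ for $A_1$. In both cases we have a nonzero finitely supported solution of \eqref{rec} with $1$ in place of $t$, and we rescale it.
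\end{proof}

\begin{proof}[Proof of Theorem \ref{irre}]
We have $\deg M_t=d$ by Proposition \ref{local}. Also $\deg M_E=d$. To see this, consider a spiral containing a pole of $B$. If it contains no $a_j$, then $B^{-1}$ is holomorphic on it, and its weights add up to $-\sum\rk B_i$, summed over the poles on the spiral. Otherwise (N) shows that it contains only one point $b_i$ where $B$ or $B^{-1}$ is singular, and the negative weights add up to $-\rk B_i$. All other weights are nonnegative.

Suppose that one of $M_E$ and $M_t$ is irreducible. Since $M_E\subset M_1$, Lemma \ref{mellin} shows that the other has at most one nonconstant composition factor. If the other were reducible, it would have some $L_c$ as a submodule or a quotient. By Lemma \ref{const}, the irreducible one would then be $L_c$, contrary to $d\ge1$. So (i) and (ii) are equivalent. Theorem \ref{galois} shows that (ii) implies (iii), and the converse is clear.

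Now let $E$ be of Fuchsian type with $\Gamma\cap q^\Z=\{1\}$. Then (N) is immediate. A subspace invariant under the coefficient matrices gives a submodule of $M_E$. Conversely, take a submodule of rank $r$. Let $w(x)$ be its Pl\"ucker vector, normalized to have coprime polynomial entries of maximal degree $k$. Then
\[
\sigma(w)\,\textstyle\bigwedge^rB=fw\qquad\text{for some }f\in K^* .
\]
The finite zeros and poles of $f$ are among the $a_j$ and $b_i$. Moreover $f(0)$ and $q^{-k}f(\infty)$ are eigenvalues of $\bigwedge^rB(0)$ and $\bigwedge^rB_\infty$. So $f(0)$, $q^{-k}f(\infty)$ and $f(\infty)/f(0)$ all lie in $\Gamma$. Hence $q^k\in\Gamma$ and $k=0$. The submodule is therefore spanned by a constant subspace, which is invariant under $B_1,\dots,B_N,B_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}.}

The examples are of $q$-hypergeometric type.

\begin{lem}\label{example}
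Let $C,R\in\GL_n(\C)$ with $n\ge2$, and let $t=q^\lambda$ be a simple eigenvalue of $C$. Suppose that $R-C$ has rank one and $\C^n=\im(t-C)\oplus\im(R-C)$. Suppose also that $t\ne1$, and that no eigenvalue of $R$ is congruent modulo $q^\Z$ to $1$ or to an eigenvalue of $C$. For $b\in\C^*$, put
\[
F(x)=C+\frac{x}{x-b}(R-C).
\]
Then $\sigma Y=FY$ is $mc_\lambda(E)$ for an equation $E$ of Fuchsian type and rank $n$. Both equations are irreducible over $K$ and satisfy $(*),(**)$. For $E$, the $\kappa_l$ are the eigenvalues of $R$, the $\theta_k$ are the eigenvalues of $C$ other than $t$, and $ta_1=b\det C/\det R$.
\end{lem}

\begin{proof}
Let $\pi_0,\pi_1$ be the projectors of the given decomposition, and put $S=b\pi_1$. Then $\pi_0(t-R)=t-C$ and $\pi_1(t-R)=C-R$, so $F=A_t$ in \eqref{okubo}. Let $E$ have coefficient $B=A_1$. Then $B_i=\pi_i(1-R)$. As $1-R$ is invertible, $P$ identifies $\U$ with $\C^n$, and the construction of Section 2 returns $R$ and $S$. Proposition \ref{form} gives $F=mc_\lambda(E)$ and the stated data.

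Both equations have degree at most $1$, by Lemma \ref{lattice}. If one were reducible, Lemma \ref{rank} would give it a composition factor of degree $0$, that is, some $L_c$. But neither equation has a common exponent at $0$ and $\infty$. Finally, irreducibility in rank $n\ge2$ implies $(*),(**)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use that the Galois group is contained in an algebraic group $H$ whenever the coefficient lies in $H(K)$ \cite{PS}.

\emph{The set $\Sigma_3$.} Let $t$, $b/a$ and $q$ be multiplicatively independent. Let $C$ be $t$ times the matrix of a cyclic permutation of order $n$, and put
\[
F(x)=\mathrm{diag}\Bigl(\frac{1-x/a}{1-x/b},1,\dots,1\Bigr)\,C .
\]
The image of $t-C$ is the hyperplane where the coordinates add up to zero, and that of $R-C$ is the first axis. The eigenvalues of $R$ are the $n$-th roots of $t^nb/a$. So Lemma \ref{example} applies, with $ta_1=a$. The $\theta_k$ are the $t\epsilon$ with $\epsilon^n=1$, $\epsilon\ne1$. Thus (N) holds, and $t$ lies in $\Sigma_3$ but not in $\Sigma_1\cup\Sigma_2$. The Galois group consists of monomial matrices.

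\emph{The set $\Sigma_1$.} Take for $E$ the equation $\sigma Y=FY$ just constructed, and take $\lambda=0$. It satisfies (N), and $1\notin\Sigma_2\cup\Sigma_3$. By \cite[Proposition 4.4]{SY}, $mc_0(E)\simeq E$.

\emph{The set $\Sigma_2$.} Let $n=2r$, and let $\beta$ be the standard symplectic form. Let $t=t_1,t_2,\dots,t_r,q$ be multiplicatively independent, and put $C=\mathrm{diag}(t_1,\dots,t_r,t_1^{-1},\dots,t_r^{-1})$. Take a vector $u$ with no zero coordinate. For $s\in\C^*$, let $Xv=s\,\beta(u,v)u$ and
\[
F(x)=\Bigl(1+\frac{x}{x-b}X\Bigr)C\in\mathrm{Sp}_n(K),\qquad R=(1+X)C .
\]
For fixed $z$, $\det(z-R)$ is an affine function of $s$. Its constant term is nonzero if $z$ is not an eigenvalue of $C$, and its linear term is nonzero if $z$ is one. Hence Lemma \ref{example} applies for all but countably many $s$. Here $ta_1=b$, and the $\theta_k$ are $t^{-1},t_2^{\pm1},\dots,t_r^{\pm1}$. Thus (N) holds, and $t$ lies in $\Sigma_2$ but not in $\Sigma_1\cup\Sigma_3$. The Galois group is contained in $\mathrm{Sp}_n(\C)$, which does not contain $\SL_n(\C)$ for $n\ge4$.
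\end{proof}

\end{document}
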